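\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\md}{\mathsf{m}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The optimal exponent for tensor product growth}
\author{Claude}
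\date{Autonomous unpublished manuscript}

\begin{abstract}
For a character $\chi$ of a finite group $G$, let $|\chi|$ be the sum of $\theta(1)^2$ over the distinct irreducible constituents $\theta$ of $\chi$. Larsen, Shalev and Tiep proved that, for $G$ quasisimple of Lie type and of large rank, $|\chi|\le |G|^{1-\delta}$ implies $|\chi^2|\ge|\chi|^{1+\epsilon}$ for some $\epsilon>0$ depending on $\delta$. We determine the best $\epsilon$ for every $\delta$.

More generally, we show that $1-\sqrt{1-\log_{|G|}|\chi|}$ satisfies a Cauchy--Davenport inequality under products of arbitrary characters, with an error that tends to zero as the rank grows, uniformly in the field. The inequality is asymptotically sharp in every family of classical groups. In particular, $|\chi|\ge|G|^{3/4}$ implies $|\chi^2|=|G|^{1-o(1)}$, and $3/4$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

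By the Product Theorem \cite{BGT,PS}, a generating subset $A$ of a finite simple group $G$ of Lie type satisfies $A^3=G$ or $|A^3|\ge|A|^{1+\epsilon}$, with $\epsilon>0$ depending on the rank. Larsen, Shalev and Tiep \cite{LST} found a counterpart for tensor products of complex representations; see \cite{Sh} for a survey, and \cite{KLT} for results on symmetric and alternating groups. The purpose of this paper is to find the exact rate of this growth in groups of Lie type of large rank.

Characters are non-zero and may be reducible. Following \cite{LST}, we measure a character $\chi$ of a finite group $G$ by
$$|\chi|=\sum_{\theta\in\Irr(G),\ \langle\chi,\theta\rangle>0}\theta(1)^2,$$
so that $1\le|\chi|\le|G|$. Let $G$ be quasisimple of Lie type and $|\chi|\le|G|^{1-\delta}$. According to \cite[Theorems 1 and 2]{LST}, if $\chi$ is irreducible or the rank is large, then $|\chi^2|$ and $|\chi\bar\chi|$ are at least $|\chi|^{1+\epsilon}$ for some $\epsilon>0$ depending only on $\delta$. The value obtained there in large rank is $c\delta/(4+2c(1-\delta))$, where $c$ is the small constant in the character bound \cite[Theorem A]{LT}.

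Our first result gives the optimal value. Put
$$\epsilon(\delta)=\begin{cases}\dfrac{\delta}{1-\delta}&\text{if }0<\delta\le 1/4,\\[3mm]
\dfrac{3\sqrt\delta-1}{1+\sqrt\delta}&\text{if }1/4\le\delta<1.\end{cases}$$

\begin{thm}\label{optimal}
Let $0<\delta<1$ and $\epsilon>0$. The following hold for every finite quasisimple group $G$ of Lie type whose rank is sufficiently large in terms of $\delta$ and $\epsilon$.
\begin{enumerate}[\rm(i)]
\item If $\epsilon<\epsilon(\delta)$, then every character $\chi$ of $G$ with $|\chi|\le|G|^{1-\delta}$ satisfies $|\chi^2|\ge|\chi|^{1+\epsilon}$ and $|\chi\bar\chi|\ge|\chi|^{1+\epsilon}$.
\item If $\epsilon>\epsilon(\delta)$, then both inequalities fail for some $\chi\in\Irr(G)$ with $|\chi|\le|G|^{1-\delta}$.
\end{enumerate}
\end{thm}

For instance, the optimal growth exponent in the range $|\chi|\le|G|^{1/2}$ is $4\sqrt2-4=1.656\ldots$.

Theorem~\ref{optimal} comes from an inequality for two characters of arbitrary sizes. Write $x_+=\max(x,0)$, and for $a,b\in[0,1]$ let
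$$F(a,b)=1-\bigl(\sqrt{1-a}+\sqrt{1-b}-1\bigr)_+^2.$$

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be a finite quasisimple group of Lie type of rank $r$, and put $\eta(r)=Cr^{-1/4}\log 2r$. If $\chi,\psi$ are characters of $G$ with $|\chi|\ge|G|^a$ and $|\psi|\ge|G|^b$, where $a,b\in[0,1]$, then
$$|\chi\psi|\ge|G|^{F(a,b)-\eta(r)}.$$
\end{thm}

In terms of $\ell(\chi)=1-\sqrt{1-\log_{|G|}|\chi|}$, this takes the form of the Cauchy--Davenport inequality:
$$\ell(\chi\psi)\ge\min\bigl(1,\ell(\chi)+\ell(\psi)\bigr)-o(1)\qquad(r\to\infty).$$
Near $a=b=0$ we have $F(a,b)\sim a+b$, in agreement with \cite[Theorem 3]{LST}. The function $F$ cannot be increased at any point, whatever the type and the field:

\begin{thm}\label{sharp}
Every finite quasisimple group $G$ of Lie type of rank $r$ has irreducible characters $\chi_a$, $0\le a\le 1$, such that $|\chi_a|=|G|^{a+O(1/r)}$ and
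$$|\chi_a\chi_b|,\ |\chi_a\bar\chi_b|\le|G|^{F(a,b)+O(1/r)}$$
for all $a,b\in[0,1]$. The implied constants are absolute.
\end{thm}

For products of more factors we obtain:

\begin{cor}\label{k-fold}
Let $G$ be as in Theorem~\ref{main}, let $\chi_1,\ldots,\chi_k$ be characters of $G$, and put $s=\sum_i\ell(\chi_i)$. Then
$$|\chi_1\cdots\chi_k|\ge|G|^{1-(1-s)_+^2-(k-1)\eta(r)}.$$
In particular, $|\chi|\ge|G|^{(2k-1)/k^2}$ implies $|\chi^k|\ge|G|^{1-(k-1)\eta(r)}$.
\end{cor}

Because of the error term, we do not determine the optimal exponent for groups of bounded rank.

\begin{question}
Does Theorem~\ref{main} hold with $\eta(r)$ replaced by a quantity which tends to $0$ as $|G|\to\infty$?
\end{question}

The proof in \cite{LST} bounds $\langle\chi^2,\chi^2\rangle$ by means of pointwise character estimates. We instead pass repeatedly to smaller classical groups by Fourier--Jacobi descent, applied to both factors at once. Descent is a tool from the theory of automorphic forms \cite{GRS}; over finite fields it has been studied in connection with branching laws and wavefront sets, see \cite{LW,PW}. What we need is a sharp lower bound for the degrees occurring in a descent, valid for every $q$. We derive it from Lusztig's classification and Zelevinsky's branching rule for $\GL_n$. The invariant $\ell$ and the examples in Theorem~\ref{sharp} are modelled on the character levels of Guralnick, Larsen and Tiep \cite{GLT1,GLT2} and the ranks of Gurevich and Howe \cite{GH}.

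\smallskip
Section 2 fixes notation. In Section 3 we bound the norm of the restriction of an irreducible character to the stabilizer of a few vectors, and in Section 4 we apply this to descents. Theorem~\ref{main} and Corollary~\ref{k-fold} are proved in Section 5, and Theorems~\ref{sharp} and \ref{optimal} in Section 6.

\section{Preliminaries}

All implied constants are absolute. We write $\|\alpha\|^2=\langle\alpha,\alpha\rangle$ for a class function $\alpha$, and $k(G)=\#\Irr(G)$. For a character $\alpha$, let $\md(\alpha)$ be the largest degree of an irreducible constituent. Thus $\md(\alpha)^2\le|\alpha|\le k(G)\md(\alpha)^2$. The first two parts of the next lemma go back to \cite[\S2]{LST}.

\begin{lem}\label{basic}
Let $\alpha,\alpha'$ be characters of a finite group $G$.
\begin{enumerate}[\rm(i)]
\item $\md(\alpha)\ge\alpha(1)\|\alpha\|^{-1}k(G)^{-1/2}$.
\item $\md(\alpha\alpha')\ge\md(\alpha)k(G)^{-1/2}$.
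\item If $H\le G$ and $\chi\in\Irr(G)$, every constituent of $\chi|_H$ has degree at least $\chi(1)/[G:H]$.
\end{enumerate}
\end{lem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\alpha(1)^2\le\|\alpha\|^2|\alpha|$, hence (i). For (ii) we may take $\alpha$ irreducible; then $\|\alpha\alpha'\|\le\alpha'(1)$ and (i) applies. Part (iii) is Frobenius reciprocity.
\end{proof}

In Sections 3--5, $G_n$ runs through one of the following four families, with $q$ fixed. In the last two, $n$ is even. The natural module is $V=\F^n$, and the table defines a module $M$ and numbers $Q,\kappa,e$.
$$\begin{array}{l|ccccc}
G_n&\F&M&Q&\kappa&e\\ \hline
\SL_n(q)&\F_q&V\oplus V^*&q&1&1\\
\SU_n(q)&\F_{q^2}&V&q&2&1\\
\Sp_n(q),\ q\text{ odd}&\F_q&V&q^{1/2}&2&1\\
\Spin_n^+(q)&\F_q&V&q^{1/2}&2&2
\end{array}$$
In each case $|\F|=Q^\kappa$ and $|G_n|=Q^{n^2+O(n)}$. As $Q\ge\sqrt2$, absolute constants can be absorbed in $Q^{O(1)}$. By \cite{FG}, a simply connected finite group of Lie type of rank $r$ over $\F_q$ has at most $27.2q^r$ conjugacy classes, so $k(G_n)=Q^{O(n)}$.

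For an element $g$ of a classical group, let $f(g)$ be the dimension of its fixed space on the natural module. The permutation character of $G_n$ on $M$ is
$$\tau(g)=Q^{2f(g)}.$$
For a character $\alpha$ of $G_n$ we put
$$\Delta(\alpha)=\bigl(n^2-2\log_Q\md(\alpha)\bigr)_+\in[0,n^2],$$
so that $|\alpha|=Q^{n^2-\Delta(\alpha)+O(n)}$.

\section{Fixed spaces and Harish-Chandra induction}

For $\chi\in\Irr(G_n)$, the function $|\chi(g)|^2/|G_n|$ is a probability distribution on $G_n$. We show that under this distribution $f(g)$ is very unlikely to be much larger than $n-\sqrt{\Delta(\chi)}$.

We start with general linear groups. Let $\Gamma\ne x$ be a monic irreducible polynomial of degree $d$ over $\F$. A semisimple $s\in\GL_{d\gamma}(\F)$ with characteristic polynomial $\Gamma^\gamma$ has centralizer $\GL_\gamma(\F[x]/\Gamma)$, whose classes of maximal tori $T_w$ are indexed by those of $w\in\mathsf S_\gamma$. The semisimple character attached to $s$ is the irreducible character
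\begin{equation}\label{speh}
\pi_{\Gamma,\gamma}=\pm\frac1{\gamma!}\sum_{w\in\mathsf S_\gamma}R_{T_w}(s),
\end{equation}
where $R_T(s)$ denotes a Deligne--Lusztig character.

\begin{lem}\label{tail}
For all integers $\gamma,m\ge0$ we have $\|\pi_{\Gamma,\gamma}\one_{f\ge m}\|^2\le4|\F|^{-m^2/(2d)}$.
\end{lem}

\begin{proof}
Write $\pi_\gamma=\pi_{\Gamma,\gamma}$ and $t=|\F|$, and for any integer $m$ let $p_\gamma(m)=\|\pi_\gamma\one_{f\ge m}\|^2\le1$. Let $P_y=\F^{y-1}\rtimes\GL_{y-1}(\F)$ be the stabilizer in $\GL_y(\F)$ of a non-zero linear form. Consider the following two operations on class functions: inflation $\Psi$ from $\GL_{y-1}(\F)$ to $P_y$, and
$$\Phi(\varphi)=\Ind_{\F^{y-1}\rtimes P_{y-1}}^{P_y}(\zeta\varphi),$$
where $\varphi$ is a class function on $P_{y-1}$ and $\zeta$ is a linear character of $\F^{y-1}$ with stabilizer $P_{y-1}$. By Clifford theory both send distinct irreducible characters to distinct irreducible characters, so both are isometries. The branching rule in \cite[\S13]{Z} gives
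$$\pi_\gamma|_{P_{d\gamma}}=\Phi^{d-1}\Psi(\pi_{\gamma-1})\qquad(\gamma\ge1).$$

If $g\in P_y$ has image $g'\in\GL_{y-1}(\F)$, then $f(g)\le f(g')+1$. Hence $\Phi^{d-1}\Psi(\pi_{\gamma-1}\one_{f<m-d})$ vanishes where $f\ge m$, and so
$$\bigl\|(\pi_\gamma\one_{f\ge m})|_{P_{d\gamma}}\bigr\|^2\le p_{\gamma-1}(m-d).$$
The permutation character on the cosets of $P_{d\gamma}$ is $t^f-1$, so the left side is at least $(t^m-1)p_\gamma(m)$. We iterate, noting that $p_0(m)=0$ for $m>0$, and get
$$p_\gamma(m)\le\prod_{0\le i<m/d}(t^{m-id}-1)^{-1}.$$
It remains to observe that $\sum_{i\ge0}(m-id)_+\ge m^2/(2d)$ and $\prod_{j\ge1}(1-t^{-j})>1/4$.
\end{proof}

Next let $H$ be $\GL_m(t)$, $\GU_m(t)$, or the group of $\F_t$-points of a connected orthogonal group $\SO_m$, split or not. A unipotent character $\upsilon$ of $H$ corresponds to a character of the relative Weyl group of its Harish-Chandra series, and so to a partition (for $\GL$) or a pair of partitions. For $\GU$ this pair is the $2$-quotient of the partition labelling $\upsilon$; for $\SO$ it is read off from the two rows of the symbol of $\upsilon$. See \cite[\S13.8]{Ca} and \cite[\S\S4.3, 4.4]{GM}; our convention is that the trivial character has a single row. We call the parts of this partition, or of both partitions of the pair, the \emph{parts of $\upsilon$}.

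\begin{lem}\label{unip}
Let $H$ and $\upsilon$ be as above. Put $(c,\E)=(1,\F_t)$, $(2,\F_{t^2})$, $(2,\F_t)$ in the linear, unitary and orthogonal cases respectively.
\begin{enumerate}[\rm(i)]
\item We have $|H|/\upsilon(1)^2\le|\E|^{c\sum\gamma^2+O(m^{3/2})}$, where $\gamma$ runs over the parts of $\upsilon$.
\item For any selection $\gamma_1,\ldots,\gamma_R$ from the parts of $\upsilon$, there is a split Levi subgroup $\prod_i\GL_{\gamma_i}(\E)\times H_0$ of $H$ such that $\upsilon$ occurs in the Harish-Chandra induction of a unipotent character trivial on every $\GL_{\gamma_i}(\E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) In the linear and unitary cases, let $\lambda\vdash m$ label $\upsilon$. The hook formula gives
$$|H|/\upsilon(1)^2=t^{\sum\lambda_i^2+O(m)},$$
which settles the linear case. In the unitary case, the integers $\lambda_i-i$ of a given parity are the numbers $2(\alpha_a-a)+c_0$, $a\ge1$. Here $\alpha$ is a component of the $2$-quotient, and $c_0=O(\sqrt m)$ depends only on the parity and the $2$-core. Clearly $a\le i$. So for $i\le\sqrt m$ we have $\lambda_i=2\alpha_a+O(\sqrt m)$, and different $i$ use different parts (possibly zero). For $i>\sqrt m$ we have $\lambda_i\le\sqrt m$. Hence $\sum\lambda_i^2\le4\sum\gamma^2+O(m^{3/2})$.

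In the orthogonal case, let $(X,Y)$ be the reduced symbol of $\upsilon$, and let $z_1\ge\cdots\ge z_N$ be all its entries. Then $N=O(m)$ and $|X|-|Y|=O(\sqrt m)$. The degree formula is
$$\frac{\upsilon(1)}{|H|_{p'}}=\frac{\prod_{x>x'}(t^x-t^{x'})\prod_{y>y'}(t^y-t^{y'})\prod_{x,y}(t^x+t^y)}
{2^{O(N)}\,t^{\binom{N-2}2+\binom{N-4}2+\cdots}\prod_i\prod_{j=1}^{z_i}(t^{2j}-1)},$$
where $x,x'\in X$, $y,y'\in Y$, and $p$ is the characteristic. Therefore
$$\log_t\frac{|H|_{p'}}{\upsilon(1)}\le\sum_iz_i\bigl(z_i+1-(N-i)\bigr)+\binom{N-2}2+\binom{N-4}2+\cdots+O(m).$$
Put $\nu_i=z_i-\lfloor(N-i)/2\rfloor$. Then $\nu_i\ge0$, $\nu_i\ge\nu_{i+2}$ and $\sum\nu_i=\lfloor m/2\rfloor$. The $i$th term of the sum equals $\nu_i^2+O(\nu_i)-\lfloor(N-i-1)^2/4\rfloor$. Since $\lfloor u^2/4\rfloor+\lfloor(u-1)^2/4\rfloor=\binom u2$, the binomial coefficients cancel, and we get
$$|H|/\upsilon(1)^2\le t^{2\sum\nu_i^2+O(m)}.$$
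If $z_i$ is the $a$th largest entry of $X$, then $a\le i$ and $z_i=\alpha_a+|X|-a$, where $\alpha$ is the partition attached to $X$; similarly for $Y$. Thus $\nu_i=\alpha_a+O(\sqrt m)$ for $i\le\sqrt m$, while $\nu_i\le m/i<\sqrt m$ for $i>\sqrt m$. Hence $\sum\nu_i^2\le\sum\gamma^2+O(m^{3/2})$.

\smallskip
(ii) By the Howlett--Lehrer comparison theorem \cite[\S3.2]{GM}, Harish-Chandra induction corresponds to induction in relative Weyl groups. Deleting a part from a partition removes a horizontal strip. So by Pieri's rule the corresponding character of a Weyl group of type $A$ or $B$ has a non-zero vector fixed by $\prod_i\mathsf S_{\gamma_i}$, as required. In type $D$ we restrict from type $B$. If the restriction splits, its two constituents are interchanged by the full orthogonal group, and we replace the Levi subgroup by a conjugate under that group if necessary.
\end{proof}

\begin{prop}\label{structure}
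Let $n$ be sufficiently large and $\chi\in\Irr(G_n)$. There are irreducible polynomials $\Gamma_i$ of degrees $d_i$ and integers $\gamma_i\ge\sqrt n$, $1\le i\le R$ (possibly $R=0$), such that the following hold with $y=\kappa\sum_id_i\gamma_i\le n$.
\begin{enumerate}[\rm(i)]
\item $\Delta(\chi)\le y^2+O(n^{3/2})$.
\item $\chi$ is a constituent of
$$\Ind_{NL_0}^{G_n}\bigl(\pi_1\otimes\cdots\otimes\pi_R\otimes\sigma\bigr),\qquad L_0=\prod_{i=1}^R\SL_{d_i\gamma_i}(\F)\times H.$$
Here $N$ is the unipotent radical of the stabilizer of a flag in $V$ with steps $d_i\gamma_i$, totally singular if $\kappa=2$; $L_0$ is the group of rational points of the derived group of a Levi complement; $\pi_i$ is the restriction of $\pi_{\Gamma_i,\gamma_i}$; and $\sigma\in\Irr(H)$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a regular embedding $G_n\le\tilde G$, where the algebraic group underlying $\tilde G$ has connected centre of dimension at most $2$. Let $\tilde\chi\in\Irr(\tilde G)$ lie over $\chi$. It belongs to the Lusztig series of a semisimple element $s$ of the dual group $\tilde G^*$; let $C$ be the centralizer of $s$. By \cite[Theorem 4.23]{L}, there is a bijection from the unipotent characters of $C$ to this series whose linear extension $\mathcal J_{\tilde G}$ sends $R_T^C(1)$ to $\pm R_T^{\tilde G}(s)$. The sign is given by the difference of the $\F_q$-ranks of $\tilde G$ and $C$. Write $\tilde\chi=\mathcal J_{\tilde G}(\upsilon)$. Then $\tilde\chi(1)=[\tilde G^*:C]_{p'}\,\upsilon(1)$, so
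\begin{equation}\label{codegree}
|G_n|/\chi(1)^2=Q^{O(n)}\,|C|/\upsilon(1)^2.
\end{equation}

The image of $s$ in the adjoint group is represented by a semisimple transformation, again written $s$, of the natural module $V^\vee$ of the dual group. In the four cases, $s$ is a linear map, a unitary map, an isometry of an orthogonal space of dimension $n+1$, and a similitude of an orthogonal space of dimension $n$. Up to isogeny and a central torus of bounded dimension, neither of which affects unipotent characters, $C$ is a product of groups as in Lemma~\ref{unip}. There is one factor for each irreducible divisor $\Gamma$ of the characteristic polynomial of $s$, two divisors being identified when the form pairs their primary components. For this factor, $m$ is the multiplicity of $\Gamma$ and $\E=\F[x]/\Gamma$. When $\kappa=1$ only linear factors occur. So in all cases $|\E|^c\le Q^{\kappa^2d}$, where $d=\deg\Gamma$. As $\sum_\Gamma dm\le n+1$, Lemma~\ref{unip}(i) and \eqref{codegree} give
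$$\Delta(\chi)\le\kappa^2\sum_{(\Gamma,\gamma)}d\gamma^2+O(n^{3/2}),$$
where $\gamma$ runs over the parts of the $\Gamma$-component of $\upsilon$. Let $(\Gamma_i,\gamma_i)$ be the pairs with $\gamma\ge\sqrt n$, listed with multiplicity. They contribute at most $y^2$, and the other pairs contribute $O(n^{3/2})$. This proves (i).

Apply Lemma~\ref{unip}(ii) to these parts in each factor. We obtain a split Levi subgroup $D$ of $C$, with factors $\GL_{\gamma_i}(\F[x]/\Gamma_i)$ and a remaining factor $D_0$. The $i$th factor acts on an $s$-stable subspace $X_i\le V^\vee$ on which $s$ has characteristic polynomial $\Gamma_i^{\gamma_i}$. If $\kappa=2$, it also acts on a dual subspace $X_i'$, and $\bigoplus X_i$ is totally singular. Consider the split torus acting by scalars on each $X_i$, by the inverse scalars on $X_i'$, and trivially on the complementary summand. Its centralizer is a split Levi subgroup $\tilde L^*$ of $\tilde G^*$ which contains $s$ and meets $C$ in $D$. The dual Levi subgroup $\tilde L\le\tilde G$ has connected centre, and its derived group, which is simply connected, gives a group $L_0$ of the stated shape.

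Let $\xi=1\otimes\cdots\otimes1\otimes\rho$, where $\rho$ is the unipotent part of the regular character of $D_0$. This is a character of $D$, and $\upsilon$ occurs in $R_D^C(\xi)$. Put $\varphi=\mathcal J_{\tilde L}(\xi)$, a character of $\tilde L$. Both the trivial character and $\rho$ are linear combinations of Deligne--Lusztig characters. By transitivity of Deligne--Lusztig induction, it follows that
$$R_{\tilde L}^{\tilde G}(\varphi)=\mathcal J_{\tilde G}\bigl(R_D^C(\xi)\bigr);$$
the signs agree because the Levi subgroups are split. So $\tilde\chi$ occurs in $R_{\tilde L}^{\tilde G}(\varphi)$, and therefore $\chi$ occurs in $\Ind_{NL_0}^{G_n}(\varphi|_{L_0})$.

Finally, a Deligne--Lusztig character of $\tilde L$ restricts to the corresponding one of $L_0$ \cite[Proposition 13.22]{DM}, which is a tensor product over the direct factors of $L_0$. The trivial character of $\GL_\gamma$ is the average of the $R_{T_w}(1)$ over $w\in\mathsf S_\gamma$. Comparing with \eqref{speh}, we see that $\varphi|_{L_0}=\pi_1\otimes\cdots\otimes\pi_R\otimes\sigma'$ for a class function $\sigma'$ on $H$. Hence (ii) holds for some irreducible $\sigma$ occurring in $\sigma'$.
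\end{proof}

We can now prove the main estimate of this section.

\begin{prop}\label{moment}
For $n$ sufficiently large, $\chi\in\Irr(G_n)$ and any integer $\beta\ge1$,
$$\log_Q\langle\chi\tau^\beta,\chi\rangle\le2\beta\bigl(n-\sqrt{\Delta(\chi)}\bigr)+O\bigl(\beta n^{3/4}+\beta^2n^{1/2}+n\log n\bigr).$$
\end{prop}

\begin{proof}
We use the notation of Proposition~\ref{structure}. Let $I$ be the linear map on class functions given by inflation from $L_0$ to $NL_0$ followed by induction to $G_n$. We first claim that its operator norm satisfies
$$\|I\|\le Q^{O(n\log n)}.$$
Let $L\ge L_0$ be the Levi complement. For $\theta\in\Irr(L)$, the character $R_L^{G_n}(\theta)$ is a summand of the Harish-Chandra induction of an irreducible cuspidal character. So its squared norm is at most the order of the Weyl group, hence at most $2^nn!$. For $\theta_0\in\Irr(L_0)$, the character $I\theta_0$ is a sum of at most $[L:L_0]=Q^{O(n)}$ such characters. As $k(L_0)=Q^{O(n)}$, the claim follows.

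Put $\varphi=\pi_1\otimes\cdots\otimes\pi_R\otimes\sigma$. For $u\in N$ and $g\in L_0$ we have $f(ug)\le f(g)$, since $ug$ acts as $g$ on the graded space of a filtration of $V$. Thus $I(\varphi\one_{f=m})$ is supported where $f\le m$. Since $\chi$ is a constituent of the character $I\varphi$, we get
\begin{equation}\label{transfer}
\langle\chi\tau^\beta,\chi\rangle^{1/2}\le\|Q^{\beta f}I\varphi\|
\le\sum_{m=0}^nQ^{\beta m}\|I\|\,\|\varphi\one_{f=m}\|\le(n+1)\|I\|\,\|Q^{\beta f}\varphi\|.
\end{equation}
For $g=(g_1,\ldots,g_R,g_0)\in L_0$ we have $f(g)\le n-y+2\sum_{i\ge1}f(g_i)$. Restriction from $\GL$ to $\SL$ multiplies squared norms by at most $|\F|$, and $Q\le|\F|\le Q^2$. So Lemma~\ref{tail} yields
$$\|Q^{\beta f}\varphi\|^2\le Q^{2\beta(n-y)}\prod_{i=1}^R\Bigl(4Q^2\sum_{m=0}^nQ^{4\beta m-m^2/(2d_i)}\Bigr)
\le Q^{2\beta(n-y)}\prod_{i=1}^R4(n+1)Q^{2+8\beta^2d_i}.$$
Now $R\le\sum d_i\le\sqrt n$ because $\gamma_i\ge\sqrt n$, and $y\ge\sqrt{\Delta(\chi)}-O(n^{3/4})$. The proposition follows from \eqref{transfer}.
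\end{proof}

\section{Descent}

Let $m$ be larger than a suitable absolute constant. We define $J_m\le G_m$ as the stabilizer of a point of $M^e$. For $\SL$ this point is a pair $(v,v^*)$ with $v,v^*\ne0$ and $v^*(v)=0$. For $\SU$ and $\Sp$ it is a non-zero isotropic vector. For $\Spin$ it is a basis of a totally singular plane. Then
$$[G_m:J_m]=Q^{2em+O(1)},\qquad J_m=U\rtimes G_{m-2e},$$
where $U$ is a Heisenberg group. Its centre $Z$ is a long root subgroup of order $q$, centralized by $G_{m-2e}$. We have $U/Z\cong(M')^e$, where $M'$ denotes the module $M$ of $G_{m-2e}$. The commutator map is a non-degenerate alternating $\F_q$-bilinear form on $U/Z$; this is why $q$ is taken odd in the symplectic family.

Fix $1\ne\zeta\in\Irr(Z)$. There is a unique irreducible character of $U$ over $\zeta$, and it has degree $Q^{e(m-2e)}$. As $G_{m-2e}$ has trivial Schur multiplier \cite[\S6.1]{GLS}, it extends to a character $\omega$ of $J_m$ \cite[Theorem 11.7]{I}. By Gallagher's theorem \cite[Corollary 6.17]{I}, for every $H\le G_{m-2e}$,
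\begin{equation}\label{gallagher}
\theta\mapsto\omega\theta\ \text{ is a bijection from $\Irr(H)$ to the irreducible characters of $UH$ over $\zeta$.}
\end{equation}
So for a character $\alpha$ of $G_m$, the part of $\alpha|_{J_m}$ lying over $\zeta$ can be written uniquely as $\omega\cdot\partial\alpha$. Here $\partial\alpha$, the \emph{descent} of $\alpha$, is zero or a character of $G_{m-2e}$.

The next lemma lifts large constituents from a product of descents to the original product. Note that the factor gained is $(|G_m|/|G_{m-2e}|)^{1/2}$, up to $Q^{O(1)}$.

\begin{lem}\label{lift}
If $\alpha_1,\alpha_2$ are characters of $G_m$ with non-zero descents, then
$$\md\bigl((\alpha_1\bar\alpha_2)|_{J_m}\bigr)\ge[G_{m-2e}:J_{m-2e}]\cdot\md\bigl((\partial\alpha_1\cdot\bar{\partial\alpha_2})|_{J_{m-2e}}\bigr).$$
\end{lem}

\begin{proof}
Write $J'=J_{m-2e}$. The character $(\alpha_1\bar\alpha_2)|_{J_m}$ contains $\omega\bar\omega\cdot\partial\alpha_1\cdot\bar{\partial\alpha_2}$, and $(\omega\bar\omega)|_U$ is the regular character of $U/Z$. Since $M'$ is self-dual, $\Irr(U/Z)\cong(M')^e$ as a $G_{m-2e}$-set. So some $w\in\Irr(U/Z)$ has inertia group exactly $UJ'$ in $J_m$. It occurs once in $(\omega\bar\omega)|_U$, so $(\omega\bar\omega)|_{UJ'}$ contains a linear character $\tilde w$ extending $w$.

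Let $\theta$ be an irreducible constituent of $(\partial\alpha_1\cdot\bar{\partial\alpha_2})|_{J'}$. Then $\tilde w\theta$ is an irreducible constituent of $(\alpha_1\bar\alpha_2)|_{UJ'}$ lying over $w$. By the Clifford correspondence, it induces to an irreducible constituent of $(\alpha_1\bar\alpha_2)|_{J_m}$, of degree $[G_{m-2e}:J']\,\theta(1)$.
\end{proof}

We now show that, on average, each descent lowers $\sqrt\Delta$ by at least about $e$.

\begin{prop}\label{descent}
Let $n$ be sufficiently large, $h=\lceil n^{1/4}\rceil$ and $\beta=eh$. Suppose that $m\le n$ and that $\chi\in\Irr(G_m)$ has degree at least $Q^{n^{3/2}}$. Then $\partial^h\chi\ne0$ and
$$\Delta(\partial^h\chi)\le\bigl(\sqrt{\Delta(\chi)}-\beta\bigr)_+^2+O(n\log n).$$
\end{prop}

\begin{proof}
Since $\chi(1)^2\le|G_m|$, we have $m\ge n^{3/4}$, so all the descents are defined. Let $U_i$ and $\omega_i$ be the group $U$ and the character $\omega$ used in the $i$th descent, and put
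$$K_i=U_1U_2\cdots U_i\,G_{m-2ei}\le G_m\qquad(0\le i\le h).$$
Then $\chi|_{K_i}$ contains $\omega_1\cdots\omega_i\cdot\partial^i\chi$. By \eqref{gallagher}, multiplication by $\omega_1\cdots\omega_i$ embeds $\Irr(G_{m-2ei})$ in $\Irr(K_i)$.

The group $K_i$ contains the pointwise stabilizer of the $ei$ elements of $M$ used to define the first $i$ descents. Indeed, an element of this stabilizer has the form $ug$ with $u\in U_1$ and $g\in G_{m-2e}$. As $U_1$ acts trivially on the subquotient $M'$ of $M$, the element $g$ fixes the remaining vectors, and we conclude by induction. Hence $\Ind_{K_i}^{G_m}1$ is contained in $\tau^{\beta}$. In particular $[G_m:K_i]\le Q^{2\beta m}$. Writing $k=\sqrt{\Delta(\chi)}$, we also get from Proposition~\ref{moment} that
\begin{equation}\label{norm}
\|\partial^h\chi\|^2\le\|\chi|_{K_h}\|^2\le\langle\chi\tau^\beta,\chi\rangle\le Q^{2\beta(m-k)+O(n\log n)}.
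\end{equation}

Next we bound the degree of $\partial^h\chi$. Let $i<h$, and let $\theta$ be an irreducible constituent of $\partial^i\chi$. Lemma~\ref{basic}(iii), applied to $\omega_1\cdots\omega_i\theta$, gives
$$\theta(1)\ge\chi(1)Q^{-3\beta m}\ge Q^{n^{3/2}/2}.$$
By \cite[Theorem A]{LT}, there is an absolute $c>0$ such that $|\theta(z)|\le\theta(1)^{1-c\log|z^S|/\log|S|}$ for every quasisimple group $S$ of Lie type, $\theta\in\Irr(S)$ and $z\in S$. Take $S=G_{m-2ei}$ and $z\ne1$ in its root subgroup $Z$. Then $\log|z^S|/\log|S|$ is at least a constant multiple of $1/n$, so $|\theta(z)|\le\theta(1)/(2q)$ for large $n$. Therefore $\langle\theta|_Z,\zeta\rangle\ge\theta(1)/(2q)$. Summing over $\theta$ gives $\partial^{i+1}\chi(1)\ge\partial^i\chi(1)/(2qQ^{em})$, and so
\begin{equation}\label{degree}
\partial^h\chi(1)\ge\chi(1)Q^{-\beta m-O(\beta)}.
\end{equation}

By \eqref{norm}, \eqref{degree} and Lemma~\ref{basic}(i), we have $\md(\partial^h\chi)\ge\chi(1)Q^{-2\beta m+\beta k-O(n\log n)}$. Thus
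$$(m-2\beta)^2-2\log_Q\md(\partial^h\chi)\le k^2-2\beta k+O(n\log n)\le(k-\beta)_+^2+O(n\log n).\qedhere$$
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{k-fold}}

We first treat the groups $G_n$.

\begin{prop}\label{CD}
For $n$ sufficiently large and all characters $\chi,\psi$ of $G_n$,
$$\Delta(\chi\psi)\le\bigl(\sqrt{\Delta(\chi)}+\sqrt{\Delta(\psi)}-n\bigr)_+^2+O(n^{7/4}\log n).$$
\end{prop}

\begin{proof}
We may assume that $\chi$ and $\psi$ are irreducible and that $k:=\sqrt{\Delta(\chi)}\le l:=\sqrt{\Delta(\psi)}$. Since $\Delta(\psi)=\Delta(\bar\psi)$, it suffices to bound $\Delta(\chi\bar\psi)$. Put $E=n^{7/4}\log n$, and let $h,\beta$ be as in Proposition~\ref{descent}.

Set $\chi_0=\chi$ and $\psi_0=\psi$. As long as $\chi_i$ and $\psi_i$ both have degree at least $Q^{n^{3/2}}$, let $\chi_{i+1}$ and $\psi_{i+1}$ be irreducible constituents of largest degree of $\partial^h\chi_i$ and $\partial^h\psi_i$. The process stops at some $t=O(n^{3/4})$. Put $j=t\beta$ and $m=n-2j$, so that $\chi_t,\psi_t\in\Irr(G_m)$ and $m\ge n^{3/4}-2\beta$. The function $x\mapsto(\sqrt x-\beta)_+^2$ is non-decreasing and $1$-Lipschitz, so the errors in Proposition~\ref{descent} at worst add up:
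\begin{equation}\label{iterate}
\Delta(\chi_t)\le(k-j)_+^2+O(E),\qquad\Delta(\psi_t)\le(l-j)_+^2+O(E).
\end{equation}
One of $\chi_t,\psi_t$ has degree less than $Q^{n^{3/2}}$. As $k\le l$, it follows that
\begin{equation}\label{stop}
(n-2j)^2\le(l-j)_+^2+O(E).
\end{equation}

We claim that
\begin{equation}\label{bottom}
\Delta(\chi_t)\le(k+l-n)_+^2+O(E).
\end{equation}
This is clear from \eqref{iterate} if $j\ge k$ or $j\ge n-l$. Otherwise $u=n-l-j$ and $l-j$ are positive with sum $n-2j$, so $2u(l-j)=O(E)$ by \eqref{stop}. Then
$$(k-j)^2-(k+l-n)_+^2=(k-j)^2-(k-j-u)_+^2\le2u(k-j)\le2u(l-j)=O(E),$$
and \eqref{bottom} again follows from \eqref{iterate}.

For a character $\alpha$ of $G_s$, write $\Delta_J(\alpha)=s^2-2\log_Q\md(\alpha|_{J_s})$. By Lemma~\ref{basic}(ii) and (iii),
$$\Delta_J(\chi_t\bar\psi_t)\le\Delta(\chi_t)+O(n).$$
Since $2\log_Q[G_{s-2e}:J_{s-2e}]=s^2-(s-2e)^2+O(1)$, Lemma~\ref{lift} says that
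$$\Delta_J(\alpha_1\bar\alpha_2)\le\Delta_J(\partial\alpha_1\cdot\bar{\partial\alpha_2})+O(1).$$
We apply this $th\le n$ times. As $\chi_t$ and $\psi_t$ occur in $\partial^{th}\chi$ and $\partial^{th}\psi$, we obtain
$$\Delta(\chi\bar\psi)\le\Delta_J(\chi\bar\psi)_+\le\Delta(\chi_t)+O(n).$$
Together with \eqref{bottom}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By enlarging $C$ we may assume that $r$ is large. Then $G$ is a central quotient of a simply connected classical group $\hat G$, and we inflate $\chi$ and $\psi$ to $\hat G$. If $\hat G$ is not one of the groups $G_n$, we use the inclusions
$$\Spin_n^+(q)<\Spin_{n+1}(q),\qquad\Spin_n^+(q)<\Spin_{n+2}^-(q),\qquad\Spin_n^+(q)<\Sp_n(q)\ \ (q\text{ even}).$$
So in all cases $\hat G$ has a subgroup $G_n$ of index $Q^{O(n)}$, where $n$ is comparable to $r$ and $|G|=Q^{n^2+O(n)}$. As $k(\hat G)=Q^{O(n)}$, Lemma~\ref{basic}(iii) gives
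$$\Delta(\chi|_{G_n})\le(1-a)n^2+O(n),\qquad\Delta(\psi|_{G_n})\le(1-b)n^2+O(n).$$
The function $F$ is non-decreasing and $1$-Lipschitz in each variable. Hence Proposition~\ref{CD} yields
$$|\chi\psi|\ge\md\bigl((\chi\psi)|_{G_n}\bigr)^2\ge Q^{F(a,b)n^2-O(n^{7/4}\log n)},$$
as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{k-fold}]
For $x,y\ge0$ we have
\begin{equation}\label{add}
F\bigl(1-(1-x)_+^2,\,1-(1-y)_+^2\bigr)=1-(1-x-y)_+^2.
\end{equation}
The first statement follows from Theorem~\ref{main} by induction on $k$, because $F$ is non-decreasing and $1$-Lipschitz in each variable. The hypothesis of the second statement says that $\ell(\chi)\ge1/k$.
\end{proof}

\section{Proofs of Theorems~\ref{sharp} and \ref{optimal}}

In this section $S$ is any of the groups $\SL(V)$, $\SU(V)$, $\Sp(V)$, $\Omega(V)$, where $V=\F^n$ and $n$ is large. There is no restriction on $q$ or on the type of the form, except that $q$ is odd in the odd-dimensional orthogonal case. We define $\F$, $Q$ and $\kappa$ according to the type as in Section 2, and let $\rho$ be the permutation character of $S$ on $V$. The following lemma uses the idea behind Howe's dual pairs, compare \cite{GH,GLT1}, in a form which is valid in every characteristic.

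\begin{lem}\label{powers}
If $0\le\kappa j\le n$, then $\|\rho^j\|^2\le Q^{\kappa^2j^2+O(n)}$ and $|\rho^j|\le Q^{n^2-(n-\kappa j)^2+O(n)}$.
\end{lem}

\begin{proof}
Note that $\|\rho^j\|^2$ is the number of $S$-orbits on $V^{2j}$. Also $|\rho^j|$ is the dimension of the image of $\C S$ in $\mathrm{End}(\C[V^j])$, or equivalently of the space of matrix coefficients of $\C[V^j]$. Fix a non-trivial additive character $\zeta$ of $\F_q$.

Let $S=\SL(V)$. The $\GL(V)$-orbit of a linear map $\F^{2j}\to V$ is determined by its kernel, which gives the first bound. The matrix coefficients are spanned by the functions $g\mapsto\zeta(\mathrm{tr}(gA))$ with $A\in\mathrm{End}(V)$ of rank at most $j$. There are $q^{2nj-j^2+O(n)}$ such $A$, which gives the second.

In the other cases we may assume $j\ge3$. By Witt's lemma, the orbit of a $u$-tuple of vectors under the isometry group of a non-degenerate space is determined by the linear relations among the vectors and by the induced form. So the number of orbits of $u$-tuples spanning a space of dimension $k$ is at most
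\begin{equation}\label{witt}
Q^{2k(u-k)+k^2+O(u)}=Q^{u^2-(u-k)^2+O(u)}.
\end{equation}
Since $S$ has index $Q^{O(1)}$ in the isometry group, taking $u=2j$ gives the first bound.

The form on $V$ (its trace, in the unitary case) defines an $S$-invariant non-degenerate pairing $(\cdot,\cdot):X\times X\to\F_q$ on $X=V^j$. The operators
$$T_{x,x'}\varphi(v)=\zeta\bigl((v,x')\bigr)\varphi(v+x)\qquad(x,x'\in X)$$
form a basis of $\mathrm{End}(\C[X])$. Let $B$ be a $j\times j$ matrix which is Hermitian, alternating or symmetric according as $S$ is unitary, symplectic or orthogonal. There is an $S$-invariant quadratic function $R_B:X\to\F_q$ with
$$R_B(v+x)-R_B(v)-R_B(x)=(v,xB).$$
It is a linear combination of the inner products of the components of $v$ and, in the orthogonal case, of the values of the quadratic form on these components. Multiplication by $\zeta\circ R_B$ commutes with $S$ and conjugates $T_{x,x'}$ to a scalar multiple of $T_{x,x'+xB}$. The Fourier transform on $X$ also commutes with $S$, and interchanges the roles of $x$ and $x'$ up to sign.

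The maps $(x,x')\mapsto(x,x'+xB)$ and $(x,x')\mapsto(x+x'B,x')$ form two opposite unipotent radicals of $S'=\SU_{2j}(q)$, $\Omega_{2j}^+(q)$ or $\Sp_{2j}(q)$ respectively, acting on $X\oplus X\cong(\F^{2j})^n$. They generate $S'$. An element of the image of $\C S$ commutes with all the operators just constructed, so it is determined by one of its coordinates from each $S'$-orbit on the basis. By \eqref{witt} with $u=n$ and $k\le2j$, there are at most $Q^{n^2-(n-2j)^2+O(n)}$ orbits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We may assume that $r$ is large, so that $G/\mathbf Z(G)\cong S/\mathbf Z(S)$ for some $S$ as above, and $|G|=Q^{n^2+O(n)}$. For $a\in[0,1]$ put
$$j=j(a)=\bigl\lfloor n(1-\sqrt{1-a})/\kappa\bigr\rfloor.$$
The permutation character of $S$ on the $\mathbf Z(S)$-orbits in $V^j$ is contained in $\rho^j$ and has degree at least $Q^{\kappa jn}/n$. Let $\chi_a$ be an irreducible constituent of it of largest degree, viewed as a character of $G$. Lemmas~\ref{basic}(i) and \ref{powers} give
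$$Q^{2\kappa jn-\kappa^2j^2-O(n)}\le|\chi_a|\le|\rho^j|\le Q^{2\kappa jn-\kappa^2j^2+O(n)},$$
so $|\chi_a|=|G|^{a+O(1/r)}$.

As $\rho$ is real, both $\chi_a\chi_b$ and $\chi_a\bar\chi_b$ are contained in $\rho^{j(a)+j(b)}$. If $\kappa(j(a)+j(b))\le n$, the required bound follows from Lemma~\ref{powers} and \eqref{add}. Otherwise $F(a,b)=1$ and there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
The function $\epsilon(\delta)$ is continuous, increasing and less than $1$, and
$$F(a,a)=a\bigl(1+\epsilon(1-a)\bigr)\qquad(0<a<1).$$

(i) Write $|\chi|=|G|^a$, and let $\psi$ be $\chi$ or $\bar\chi$. By \cite[Theorem 3]{LST}, for every $\epsilon'>0$ there is $a_0>0$, independent of $G$, such that $|\chi_1\chi_2|\ge(|\chi_1||\chi_2|)^{1-\epsilon'}$ for all characters with $|\chi_1|,|\chi_2|\le|G|^{a_0}$. With $\epsilon'=(1-\epsilon)/2$, this settles the case $a\le a_0$. If $a_0\le a\le1-\delta$, then Theorem~\ref{main} gives
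$$\log_{|G|}|\chi\psi|\ge a\bigl(1+\epsilon(\delta)\bigr)-\eta(r)\ge a(1+\epsilon)$$
as soon as $\eta(r)\le a_0(\epsilon(\delta)-\epsilon)$.

\smallskip
(ii) Choose $\delta'\in(\delta,1)$ with $\epsilon(\delta')<\epsilon$. For large $r$, the character $\chi_{1-\delta'}$ of Theorem~\ref{sharp} has the required properties.
\end{proof}

\end{document}
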